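\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\proof}{\noindent{\it Proof:\ \ }}
\newcommand{\qed}{\unskip\nobreak\hfill$\square$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Singular genuine rigidity through the Gauss map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Florit and Guimar\~aes showed that two isometric immersions of a compact
$n$-manifold into Euclidean spaces, with codimensions satisfying $p+q<n$,
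either extend isometrically with mild singularities or share rulings of
dimension at least $n-p-q+3$, on each component of an open dense subset.
We give a short self-contained proof. The pair is regarded as a single
null immersion, and the global step becomes the chain rule for its Gauss
map. Neither the splitting tensor nor the structure theory of flat
bilinear forms is needed.
\end{abstract}

\section{Introduction}

A compact Euclidean submanifold can be much more rigid than its small
pieces. The model result is due to Sacksteder \cite{Sa}: a compact
hypersurface of dimension at least three is rigid unless its totally
geodesic points disconnect it. In higher codimension one has to set aside
the deformations inherited from a submanifold of larger dimension, which
leads to the genuine rigidity of Dajczer and Florit \cite{DFgen}. Compact
submanifolds of codimension two were treated by Dajczer and Gromoll
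\cite{DG}. By letting the larger submanifold have singularities, Florit
and Guimar\~aes \cite{FG} found a theorem in higher codimension that lies
behind both global results. The purpose of this note is to simplify its
proof.

\medskip

We begin with the terminology of \cite{FG}. All objects are smooth, and
open sets are nonempty unless we are proving otherwise. Let
$f\colon M^n\to\R^{n+p}$ and $\hat f\colon M^n\to\R^{n+q}$ be isometric
immersions. They {\it singularly extend isometrically} if
$$
f=F\circ j\quad\text{and}\quad \hat f=\hat F\circ j,
$$
where $j\colon M^n\to N^{n+s}$ is an embedding, $s>0$, and the maps
$F\colon N\to\R^{n+p}$ and $\hat F\colon N\to\R^{n+q}$ induce the same
(possibly degenerate) metric and are immersions outside $j(M)$. If this
happens on no open subset of $M^n$, then $\hat f$ is a {\it strongly
genuine deformation} of $f$. The immersions are {\it mutually $d$-ruled}
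if $M^n$ has a $d$-dimensional foliation whose leaves are mapped by both
onto open subsets of affine subspaces. Such leaves are totally geodesic.

The main theorem of \cite{FG} reads as follows.

\begin{theorem}\label{global}
Assume that $M^n$ is compact and $p+q<n$. Then $M^n$ has an open dense
subset on each connected component of which $f$ and $\hat f$ either
singularly extend isometrically, or are mutually $d$-ruled for some
$d\geq n-p-q+3$.
\end{theorem}

We work throughout with the single map
$$
g=(f,\hat f)\colon M^n\to\V:=\R^{n+p}\times\R^{n+q},\qquad
\la(a,\hat a),(b,\hat b)\ra=a\cdot b-\hat a\cdot\hat b.
$$
A subspace of $\V$ is {\it null} if $\la\,,\ra$ vanishes on it. A map into
$\V$ is {\it null} if its differential has null image at each point, that
is, if its two components induce the same metric. Thus $g$ is a null
immersion. Our local statement, which contains the main local result of
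\cite{FG} (see Remark~\ref{tau}), is the following.

\begin{theorem}\label{local}
Let $\hat f$ be a strongly genuine deformation of $f$, and let
$D\subset M^n\times\V$ be a vector subbundle of rank $d$ such that
\begin{equation}\label{G}
G\colon D\to\V,\qquad G(v)=g(x)+v,\quad v\in D_x,
\end{equation}
is a null map. Then $D\subset g_*TM$. Moreover, each $x\in M^n$ lies on a
submanifold that $g$ maps onto an open subset of $g(x)+D_x$, and $f$ and
$\hat f$ are mutually $d$-ruled near $x$.
\end{theorem}

The only earlier proof of Theorem~\ref{global} known to us is the one in
\cite{FG}, to whose arXiv version our numbered references point. We keep
its division into a local dichotomy and a global argument along the common
relative nullity, and replace each of its three technical ingredients.

\begin{itemize}
\item In \cite[Lemma 28 and Proposition 29]{FG}, information is carried
along the nullity by the splitting tensor, its Riccati equation, an
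auxiliary Jacobi tensor and a differential equation for the shape
operators. Here we only differentiate the identity
$\Gamma\circ\psi_t=\Gamma$, where $\Gamma$ is the Gauss map of $g$ and
$\psi_t$ slides points along the nullity (Lemma~\ref{gauss}).

\item The nullity estimate in \cite[Proposition 29]{FG} is drawn from
Theorem~3 and Lemma~6 of \cite{DFcomp}. Here the algebra is done at a
single point without nullity, where it comes down to a remark about two
symmetric matrices (Lemma~\ref{algebra}).

\item The extension criterion \cite[Proposition 13]{FG}, which also
appears in \cite{DT} and is used in \cite{DJ}, is proved with a Neumann
series and an invariant subspace. Here we use that a Jacobian is a
polynomial in one variable. This treats tangent and transversal directions
at once.
\end{itemize}

Several ideas below are borrowed. Flat bilinear forms, the use of an
indefinite product to compare two immersions, and Lemma~\ref{moore} are
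due to Moore \cite{Mo}; we claim no novelty for the map $g$ itself. The
form $\phi$ is that of \cite{DFgen} and \cite{FG}, and the device of
looking at a lowest nonvanishing order is already in \cite{FG}.
Lemma~\ref{gauss} is a version of the classical fact that the nullity
does not jump at the end of a leaf; see \cite{CL} and \cite{Fe}. The last
step of Lemma~\ref{algebra} is the symmetric case of a known fact on
locally linearly dependent operators; see \cite{BS}. None of these results
is assumed: we use only the Gauss formula, the Codazzi equation and the
constant rank theorem.

\medskip

In Section~\ref{null} we prove Theorem~\ref{local} and produce bundles $D$
to which it applies. Section~\ref{glob} contains the global argument and
the proof of Theorem~\ref{global}.

\section{The null immersion \texorpdfstring{$g$}{g}}\label{null}

In this section $M^n$ need not be compact. Sections of subbundles of
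$M^n\times\V$ are regarded as $\V$-valued maps, and $\partial_X$ is the
ordinary derivative. The metric of $M^n$ is denoted by a dot.

Let $\T=g_*TM$ and $\W=T_f^\perp M\times T_{\hat f}^\perp M$. Counting
dimensions gives $\T^\perp=\T\oplus\W$, so $\T^\perp/\T$ is isometric to
$\W$. If $\alpha$ and $\hat\alpha$ are the second fundamental forms, the
two Gauss formulas combine into
\begin{equation}\label{gf}
\partial_X(g_*Z)=g_*\nabla_XZ+\beta(X,Z),\qquad
\beta=(\alpha,\hat\alpha)\colon TM\times TM\to\W.
\end{equation}
For $\eta=(\xi,\hat\xi)\in\W$, let $B_\eta=A_\xi-\hat A_{\hat\xi}$ be the
difference of the shape operators. It is symmetric, and
$B_\eta X\cdot Z=\la\beta(X,Z),\eta\ra$. We call $\eta$ a {\it common
normal} if
$$
\eta\neq0,\qquad\la\eta,\eta\ra=0,\qquad B_\eta=0.
$$
Up to scale, this is a pair of unit normals with the same shape operator.

A subbundle $E\supset\T$ of $U\times\V$, over an open set $U\subset M^n$,
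is {\it admissible} if
\begin{equation}\label{adm}
\la v,w\ra=0\quad\text{and}\quad\la\partial_Xv,w\ra=0
\end{equation}
for all sections $v,w$ of $E$ and all $X\in TU$. We need two examples. By
\eqref{gf}, the bundle $\T$ is admissible. So is $\T\oplus\R\eta$ for any
field $\eta$ of common normals, because $\la\partial_X\eta,\eta\ra=0$ and
$$
-\la\partial_X\eta,g_*Z\ra=\la\eta,\partial_X(g_*Z)\ra=B_\eta X\cdot Z=0.
$$

If $E$ is admissible of rank $n+\ell$, then $E^\perp/E$ has rank
$p+q-2\ell$ and inherits a nondegenerate inner product. Consider the tensor
$$
\phi\colon TU\times E\to E^\perp/E,\qquad \phi(X,v)=\partial_Xv+E,
$$
which is just $\beta$ when $E=\T$. For coordinate fields $X,Y$,
differentiating \eqref{adm} gives
$\la\partial_Xv,\partial_Yw\ra=-\la\partial_Y\partial_Xv,w\ra$. The right
hand side is symmetric in $X$ and $Y$, so $\phi$ is {\it flat}:
\begin{equation}\label{flat}
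\la\phi(X,v),\phi(Y,w)\ra=\la\phi(Y,v),\phi(X,w)\ra.
\end{equation}
Write $\phi^Y=\phi(Y,\cdot)$, and let $i(\phi)(x)$ be the largest rank of
$\phi^Y$ for $Y\in T_xM$.

\begin{lemma}[Moore]\label{moore}
If $Y\in T_xM$ and $\phi^Y$ has rank $i(\phi)(x)$, then
$\phi(T_xM,\ker\phi^Y)$ is contained in the null subspace
$\im\phi^Y\cap(\im\phi^Y)^\perp$.
\end{lemma}
\proof
Let $v\in\ker\phi^Y$ and $X\in T_xM$. By \eqref{flat}, $\phi(X,v)$ is
orthogonal to $\im\phi^Y$. Take a basis $\phi^Yw_1,\dots,\phi^Yw_r$ of
$\im\phi^Y$. If $\phi(X,v)\notin\im\phi^Y$, then for small $t\neq0$ the
$r+1$ vectors $\phi^{Y+tX}w_k$ and $\phi^{Y+tX}v=t\phi(X,v)$ are
independent, against the maximality of $r$.
\qed

\subsection*{Extensions and rulings}

A null subspace of $\V$ meets both factors trivially, hence projects
injectively into each. Therefore the components of a null map are
immersions wherever the map itself is. So, to extend $f$ and $\hat f$
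singularly, it suffices to extend $g$ to a null map on a manifold of
larger dimension that is an immersion outside $M^n$.

\medskip

\noindent{\it Proof of Theorem~\ref{local}.}
We may assume $d>0$. We claim that $G$ has rank at most $n$ everywhere.

Otherwise, its rank exceeds $n$ at some $v_0\in D_{x_0}$, and we can take
$v_0\neq0$ since this is an open condition. The radial vector
$\rho\in T_{v_0}D$ satisfies $G_*\rho=v_0\neq0$. The tangent space to the
fiber and $\ker G_*\oplus\R\rho$ both have codimension at least $n$ in
$T_{v_0}D$, so some $n$-plane meets both trivially. Let $v$ be a local
section of $D$ through $v_0$ tangent to this plane. Then
$$
H(x,t)=G(tv(x))=g(x)+tv(x)
$$
is a null map, and it is an immersion at $(x_0,1)$. In coordinates around
$x_0$, the multivector
$$
\omega=\partial_1H\wedge\dots\wedge\partial_nH\wedge\partial_tH
=\sum_{k=0}^nt^k\omega_k(x)
$$
is thus not identically zero. Let $k$ be the least index with
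$\omega_k\not\equiv0$, and pick $x_1$ with $\omega_k(x_1)\neq0$. Then
$\omega=t^k(\omega_k+t\omega_{k+1}+\cdots)$, and the second factor has no
zeros on a neighborhood $U\times(-\epsilon,\epsilon)$ of $(x_1,0)$. There
$H$ is an immersion for $t\neq0$. Hence $f|_U$ and $\hat f|_U$ singularly
extend isometrically, a contradiction that proves the claim.

Since $G$ restricts to $g$ on the zero section, it has rank exactly $n$
near that section. Fix $x\in M^n$. By the constant rank theorem, $G$ maps
a neighborhood of $0_x$ into an $n$-dimensional submanifold of $\V$, which
$g$ parametrizes near $x$. Thus, near $0_x$,
$$
G=g\circ\psi
$$
for a smooth map $\psi$ into $M^n$ with $\psi(0_x)=x$. It follows that
$D_x\subset\T_x$, and that $\psi$ sends a small ball of $D_x$ to the
required submanifold through $x$. Finally, choose a submanifold
$\Sigma^{n-d}\ni x$ with $g_*T_x\Sigma\oplus D_x=\T_x$. The restriction of
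$\psi$ to $D|_\Sigma$ is a local diffeomorphism at $0_x$. It carries the
fibers to a foliation whose leaves are mapped by $g$, hence by $f$ and by
$\hat f$, onto open subsets of affine subspaces.
\qed

The next consequence is essentially Corollary~5 of \cite{FG}.

\begin{corollary}\label{ruled}
Suppose that $\hat f|_U$ is a strongly genuine deformation of $f|_U$, and
let $E$ be an admissible bundle of rank $n+\ell$ over $U$. Then $f$ and
$\hat f$ are mutually $d$-ruled on an open subset of $U$, where
$$
d=n+\ell-\max_Ui(\phi)\geq n-p-q+3\ell.
$$
\end{corollary}
\proof
Take a vector field $Y$ for which $\phi^Y$ has rank $\max_Ui(\phi)$ at some
point, and hence near that point. There $D=\ker\phi^Y$ is a bundle of rank
$d$, and $\phi(T_xM,D_x)$ spans a null subspace by Lemma~\ref{moore}.
Together with \eqref{adm}, this says that $E_x$ and the vectors
$\partial_Xv$, for $X\in T_xM$ and sections $v$ of $D$, span a null
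subspace of $\V$. This subspace contains the image of $G_*$ at every point
of $D_x$, so Theorem~\ref{local} applies. The inequality holds because
$E^\perp/E$ has rank $p+q-2\ell$.
\qed

\begin{remark}\label{tau}{\rm
Let $\tau\colon L\to\hat L$ be a parallel isometry of normal subbundles
preserving second fundamental forms, as in \cite{FG}. The graph $E$ of
$Id\oplus\tau$ is admissible, and $\phi$ is the form $\phi_\tau$ of that
paper. The proof above shows that $G$ is null for any subbundle
$D\subset E$ with $\phi(TM,D)$ null. So Theorem~\ref{local} gives
\cite[Theorem 4]{FG}, at every point rather than on an open dense subset.}
\end{remark}

\section{The global result}\label{glob}

Corollary~\ref{ruled} yields rulings of the dimension required in
Theorem~\ref{global} if $i(\beta)\leq p+q-3$, and also if there is a field
of common normals. In this section we show that compactness leaves no
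other possibility.

\subsection*{The Gauss map along the nullity}

Let $\Gamma\colon M^n\to{\rm Gr}_n(\V)$, $\Gamma(x)=\T_x$, be the Gauss map
of $g$. The tangent space of the Grassmannian at $\T_x$ is
$\Hom(\T_x,\V/\T_x)$, and \eqref{gf} says that
\begin{equation}\label{dgamma}
(\Gamma_*X)(g_*Z)=\beta(X,Z)+\T_x.
\end{equation}
In particular, $\Delta:=\ker\Gamma_*=\{X:\beta^X=0\}$ is the common
relative nullity of $f$ and $\hat f$.

\begin{lemma}\label{gauss}
Let $M^n$ be compact, and let $W\subset M^n$ be a nonempty open set such
that, for all $x\in W$ and $y\in M^n$,
\begin{equation}\label{sat}
\Gamma(y)=\Gamma(x)\ \text{ and }\ \im\Gamma_{*y}\supset\im\Gamma_{*x}
\quad\Longrightarrow\quad y\in W.
\end{equation}
Then $\Delta=0$ at some point of $W$.
\end{lemma}
\proof
The open set where $\Gamma|_W$ attains its largest rank also satisfies
\eqref{sat}. We may therefore assume that $\Delta$ has constant dimension
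on $W$, and suppose that this dimension is positive. For sections $Z,Z'$
of $\Delta$, the Codazzi equation gives
$$
\beta(\nabla_ZZ',X)=-(\nabla^\perp_Z\beta)(Z',X)
=-(\nabla^\perp_X\beta)(Z,Z')=0.
$$
So $\Delta$ is totally geodesic, and a geodesic that starts tangent to
$\Delta$ remains so while it stays in $W$. During that time $\Gamma$ is
constant along it and, by \eqref{gf}, $g$ maps it to a straight line.

Take a unit section $Z$ of $\Delta$ near a point $x\in W$, and set
$\psi_t(z)=\exp_z(tZ(z))$. As $g(M)$ is bounded, there is a first $b>0$
with $y:=\psi_b(x)\notin W$. Fix $t\in[0,b)$. For $z$ close to $x$ the
segment $\{\psi_s(z):0\leq s\leq t\}$ lies in $W$, and hence
$$
\Gamma\circ\psi_t=\Gamma\quad\text{near }x.
$$
Thus $\Gamma\circ\psi_t$ and $\Gamma$ have the same value and the same
differential at $x$ for all $t\in[0,b)$. Since $\psi_t(z)$ is smooth in
$(t,z)$ for all $t\in\R$, this persists for $t=b$:
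$$
\Gamma(y)=\Gamma(x),\qquad \Gamma_{*y}\circ(\psi_b)_{*x}=\Gamma_{*x}.
$$
Now \eqref{sat} gives $y\in W$, a contradiction.
\qed

At a point without nullity, the question is one of linear algebra.

\begin{lemma}\label{algebra}
Let $p+q<n$. If $\Delta=0$ and $i(\beta)\geq p+q-2$ at $x$, then there is
a common normal at $x$.
\end{lemma}
\proof
Choose $Y\in T_xM$ with $\beta^Y$ of rank $r=i(\beta)(x)$, and set
$$
K=\ker\beta^Y,\qquad S=\im\beta^Y\cap(\im\beta^Y)^\perp.
$$
Then $S$ is null, and $\beta(T_xM,K)\subset S$ by Lemma~\ref{moore}. Since
$\dim S\leq p+q-r$, we have $\dim S\leq2$ and $\dim S<n-r=\dim K$. We claim
that
\begin{equation}\label{lld}
\text{for each }X\in T_xM\text{ there is }0\neq\eta\in S
\text{ with }B_\eta X=0.
\end{equation}
Indeed, $\beta^X\colon K\to S$ annihilates some $Z\neq0$. As $\Delta=0$,
some $\eta=\beta(X',Z)\in S$ is nonzero. By \eqref{flat}, for every $X''$,
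$$
B_\eta X\cdot X''=\la\beta(X',Z),\beta(X,X'')\ra
=\la\beta(X,Z),\beta(X',X'')\ra=0.
$$

In particular, there is $0\neq\zeta\in S$, and we are done if $B_\zeta=0$.
If not, fix $X$ with $B_\zeta X\cdot X\neq0$ and take $\eta$ as in
\eqref{lld} for this $X$. Then $\{\zeta,\eta\}$ is a basis of $S$, so
\eqref{lld} gives $B_\zeta X'\wedge B_\eta X'=0$ for all $X'$. Polarizing
and using $B_\eta X=0$, we get $B_\zeta X\wedge B_\eta X'=0$. Hence
$B_\eta X'$ is a multiple of $B_\zeta X$. But
$B_\eta X'\cdot X=X'\cdot B_\eta X=0$, whereas $B_\zeta X\cdot X\neq0$.
Therefore $B_\eta X'=0$ for all $X'$, and $\eta$ is a common normal.
\qed

\subsection*{Proof of the global statement}

The two lemmas combine to give the part of \cite[Proposition 29]{FG} on
which Theorem~\ref{global} depends.

\begin{proposition}\label{common}
If $M^n$ is compact and $p+q<n$, then there is a common normal at every
point where $i(\beta)\geq p+q-2$.
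\end{proposition}
\proof
Let $W$ be the set of points with $i(\beta)\geq p+q-2$ and no common
normal. It is open, because rank is lower semicontinuous and the existence
of unit normals with $A_\xi=\hat A_{\hat\xi}$ is a closed condition. By
\eqref{dgamma}, $\im\Gamma_{*x}$ is a space of linear maps
$\T_x\to\T_x^\perp/\T_x$, and $x\in W$ exactly when
\begin{itemize}
\item[(a)] one of these maps has rank at least $p+q-2$, and
\item[(b)] no nonzero null vector of $\T_x^\perp/\T_x$ is orthogonal to
the images of all of them.
\end{itemize}
Both conditions persist if $\T_x$ is kept fixed and the space of maps is
enlarged. So $W$ satisfies \eqref{sat}. Were it nonempty,
Lemma~\ref{gauss} would give a point of $W$ with $\Delta=0$, contradicting
Lemma~\ref{algebra}.
\qed

\noindent{\it Proof of Theorem~\ref{global}.}
It suffices to show that every open set $U$ contains a connected open set
on which one of the alternatives holds. Indeed, a maximal disjoint family
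of such sets then has dense union, and its members are the components of
that union. So we may assume that $\hat f|_U$ is a strongly genuine
deformation of $f|_U$.

If $i(\beta)\leq p+q-3$ throughout $U$, apply Corollary~\ref{ruled} to
$E=\T$. Otherwise, shrink $U$ so that $i(\beta)\geq p+q-2$ on it. By
Proposition~\ref{common}, there is a common normal at each of its points.
Shrinking further, we may assume that $\{\eta\in\W:B_\eta=0\}$ is a smooth
bundle on which $\la\,,\ra$ has constant rank. By the Gram--Schmidt
process on a complement of the radical, this bundle has a local frame in
which $\la\,,\ra$ has constant coefficients. A common normal at one point
thus extends, with constant components, to a local field $\eta$ of common
normals. Apply Corollary~\ref{ruled} to $E=\T\oplus\R\eta$, for which
$\ell=1$. In both cases $f$ and $\hat f$ are mutually $d$-ruled on an open
subset of $U$, with $d\geq n-p-q+3$.
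\qed

\begin{remark}{\rm
Compactness was used only in Lemma~\ref{gauss}, to define $\psi_t$ for all
$t$ and to make a geodesic leave $W$. Replacing $Z$ by $-Z$ if necessary,
it is enough that $M^n$ be complete and that $f(M)$ or $\hat f(M)$ contain
no whole straight line. This recovers the version of Theorem~\ref{global}
in \cite[Remark 30]{FG}.}
\end{remark}

\begin{remark}{\rm
Proposition 29 of \cite{FG} also asserts that the hypothesis on $i(\beta)$
can be dropped when $\min\{p,q\}\leq5$. That addendum rests on
\cite[Theorem 3]{DFcomp}; it is not needed for Theorem~\ref{global}, and we
do not reprove it. Our argument does give it for $\min\{p,q\}\leq2$, since
the null subspace $S$ in Lemma~\ref{algebra} then has dimension at most
two automatically.}
\end{remark}

\end{document}
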